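# Quantum teleportation beyond the Hong–Ou–Mandel limit with imperfect quantum dots

Claude

*Autonomous unpublished manuscript*

**Photonic teleportation with quantum dots is limited by the two-photon interference visibility $V$. The polarization-selective Bell state measurement gives an average fidelity of $(2+V)/3$ at 50% efficiency, and filtering improves on it only by discarding events. Here we show theoretically that the time correlation of the radiative cascade, which lowers $V$, can also offset the resulting error. For cascade-limited photons with any lifetime ratio and fine structure splitting, adaptive linear optics and a receiver that decodes the temporal mode approach the fidelity $[2+\sqrt{V(2-V)}]/3$ at the same efficiency. The error becomes quadratic in $1-V$, and at $V=0.65$ the fidelity rises from 0.883 to 0.979. No ancilla photon, nonlinearity or access to the partner of the input photon is needed. This value is optimal among all protocols whose first click selects a definite input polarization. It follows from a tight bound, valid for any temporal noise on the input, in which the square root of each photon's purity replaces their mutual overlap.**

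## INTRODUCTION

Semiconductor quantum dots (QDs) emit polarization-entangled photon pairs on demand through the biexciton–exciton (XX–X) cascade. The two photons are also correlated in time, which caps the Hong–Ou–Mandel (HOM) visibility of either one [1,2].

Basso Basset et al. [3] asked which teleportation protocol works best with such a source. They showed that polarizing beam splitters improve the accuracy of the Bell state measurement (BSM). With ideal polarization entanglement, their model gives the average fidelity

$$F=\frac{2+V}{3} \tag{1}$$

at success probability $P=1/2$. With an etalon, which cost a factor of 35 in coincidences, they measured $F=0.842(14)$. The same linear law underlies the theory of entanglement swapping [4,5].

Later work has mainly raised $V$. Remote QDs have reached $F=0.942(5)$ within a 30 ps post-selection window [6]. Cavities have improved the lifetime ratio [7], and bandwidth conversion can match dissimilar wave packets [8]. Exciton photons can also be resynchronized from the detection times of their partners [9]. In teleportation, however, one partner carries the output and the other need not be available. To our knowledge, no published linear-optical protocol without ancilla photons exceeds Eq. (1) at $P=1/2$ for given cascade photons.

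In this work we construct two such protocols and prove a matching upper bound. We build on several known ideas: mode-resolved heralding [10], phase feed-forward [11], a second entangled degree of freedom as an aid to the BSM [12], and repeated weak detection with feed-forward [13,14]. The results are analytical and assume ideal components.

## RESULTS

### Source and protocol overview

Alice receives a photon with unknown polarization and known temporal state $\rho=\sum_i\lambda_i|i\rangle\langle i|$. Nobody has access to the origin of this mixedness. She also holds one photon of an independent resource pair, in the state

$$|\Psi\rangle\langle\Psi|\otimes\sigma,\qquad |\Psi\rangle=\sum_m\sqrt{\kappa_m}\,|m\rangle|m\rangle_R,\qquad \sigma=\sum_j\mu_j|j\rangle\langle j|. \tag{2}$$

Her resource photon has modes $|m,j\rangle$. The index $m$ is entangled with Bob's system $R$, while $j$ carries noise that Bob cannot access. We use the two purities and the I-concurrence [15],

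$$V_A=\operatorname{tr}\rho^2,\qquad V_B=\operatorname{tr}\sigma^2,\qquad C=\sqrt{2\Big(1-\sum_m\kappa_m^2\Big)}.$$

A purely radiative cascade emits

$$|\Psi\rangle=\frac{|\mathrm{HH}\rangle|\Psi_{\rm H}\rangle+|\mathrm{VV}\rangle|\Psi_{\rm V}\rangle}{\sqrt2}, \tag{3}$$

where, with $\hbar=1$ and $0<t_1<t_2$,

$$\Psi_s(t_1,t_2)=\sqrt{\Gamma_{XX}\Gamma_X}\;e^{-(iE_{XX}+\Gamma_{XX}/2)t_1}\,e^{-(iE_s+\Gamma_X/2)(t_2-t_1)}.$$

The fine structure splitting $S=E_{\rm H}-E_{\rm V}$ only multiplies these amplitudes by phases that depend on $t_1$ or $t_2$ separately. Both amplitudes therefore have the same Schmidt weights. These are also the eigenvalues $\lambda_i$ of an input photon taken from one decay path of an identical cascade, and [1,2]

$$V=\sum_i\lambda_i^2=\frac{\Gamma_{XX}}{\Gamma_{XX}+\Gamma_X}.$$

The same source fits Eq. (2) in two ways:

- A *polarization receiver* ignores the temporal mode of its photon. For $S=0$, this gives $C=1$ and $V_B=V$.
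- A *decoding receiver* may convert temporal modes according to Alice's result. Then $V_B=1$, and the $\kappa_m$ are the numbers $\lambda_i/2$, each taken twice. Hence $C=\sqrt{2-V}$ for any $S$.

Alice may use any passive linear transformation of spatial, polarization and temporal modes [16], vacuum inputs, photon counting, and finitely many rounds of feed-forward. Bob may apply any operation that depends on her record. Both may reject events. $F$ is the fidelity averaged over uniformly distributed inputs, each weighted by its acceptance probability.

Trace a detected or lost mode back to Alice's two inputs. We call a protocol *separable* if every mode that can register the first photon has two properties:

- on the input photon, it is a product of a polarization and a temporal mode;
- on the resource photon, it is a product with respect to the indices $m$ and $j$.

The second condition is empty when $V_B=1$, and the measurement after the first click is unrestricted. The class contains every scheme that filters or reshapes the inputs independently of polarization, sends them through beam splitters and polarization optics, and detects them with any time or frequency resolution. It includes the protocols of Refs. [3,6].

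### Optimization by conjugate-mode detection

A standard BSM analyzes both polarizations in the same temporal basis. Its coherence is $\operatorname{tr}\rho\sigma$, and unitary mode matching can raise this only to $\sum_i\lambda_i\mu_i$, with both spectra in decreasing order.

We instead detect H-polarized light in the eigenmodes and V-polarized light in their Fourier conjugates. The two interfering alternatives then overlap with a known phase, which Bob removes. Suitable splitting ratios maximize the mean overlap.

**Theorem 1.** *Let $|\Psi\rangle$ have the form of Eq. (3), with arbitrary normalized $\Psi_{\rm H}$ and $\Psi_{\rm V}$. A fixed interferometer, followed by a unitary correction at Bob, gives $P=1/2$ and*

$$F=\frac{2+\sqrt{V_AV_B}}{3}. \tag{4}$$

*The value is attained if $\rho$ and $\sigma$ have finite rank, and approached otherwise.*

For a plain Bell pair, Bob needs only a bit flip and a phase shift. Consider an input spread evenly over $d$ modes and a resource photon in a single mode. The coherence grows from $1/d$ to $1/\sqrt d$, an unbounded factor. For $d=4$, the fidelity rises from $3/4$ to $5/6$.

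With a cascade and a decoding receiver, Eq. (4) becomes $(2+\sqrt{V_A})/3$. Neither the lifetime ratio nor the splitting of the resource appears.

### Optimization by adaptive Bell state measurement

The time correlation of the resource can be put to further use. Alice weakly taps both photons onto beam splitters until one detector clicks. The click points to an input mode $|s,i\rangle$ or a resource mode $|m\rangle$ without revealing which photon was absorbed.

She then interferes the orthogonally polarized input mode $|\bar s,i\rangle$ with *all* resource modes $m'\ne m$. This includes modes of the same polarization as $m$, because Bob can distinguish them by their temporal shape. A second click leaves the qubit in Bob's modes $m$ and $m'$.

For a flat spectrum, the two alternatives have relative weights $V/2$ and $1-V/2$. Input mixedness shrinks the first, and time entanglement enlarges the second. Their coherence is $2\sqrt{(V/2)(1-V/2)}$. With an appropriate order of tapping, the same value is reached for every spectrum.

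**Theorem 2.** *Let both photons come from identical radiative cascades of visibility $V$, with any $S$, and let Bob be a decoding receiver. For every $P\in[1/2,1]$, the supremum of the fidelity over separable protocols is*

$$F=\frac23+\frac{\sqrt{V(2-V)}}{6P}. \tag{5}$$

At 50% efficiency the error is

$$1-F=\frac{1-\sqrt{1-(1-V)^2}}{3}=\frac{(1-V)^2}{6}+O\big((1-V)^4\big),$$

compared with $(1-V)/3$ in Eq. (1).

**Table 1. Calculated fidelity at $P=1/2$ for cascade-limited photons.** Eq. (1) assumes $S=0$. The last two columns use a decoding receiver and hold for any $S$.

| $V$ | Eq. (1) | Fixed interferometer | Adaptive BSM |
|---|---|---|---|
| 0.55 | 0.850 | 0.914 | 0.964 |
| 0.65 | 0.883 | 0.935 | 0.979 |
| 0.90 | 0.967 | 0.983 | 0.998 |

The error falls by a factor of 5.5 at $V=0.65$, a typical value for GaAs dots [3]. It falls by a factor of 20 at $V=0.90$, about the cascade limit of the cavity in Ref. [7].

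## DISCUSSION

Both results are instances of one law for the *gain* $G=P(3F-2)$, the advantage over the classical fidelity $2/3$ per attempt.

**Theorem 3.** *Every separable protocol satisfies*

$$P(3F-2)\le\frac C2\sqrt{V_AV_B}. \tag{6}$$

*For every $\rho$, $\sigma$ and $\Psi$, there are separable protocols with $P=1$ that approach equality.*

For a polarization Bell pair, $C=1$, so Theorem 1 is optimal at $P=1/2$. If the two photons are also identical, Eq. (6) reproduces Eq. (1). The BSM of Ref. [3] is thus the best separable protocol at this efficiency for a polarization receiver. The improvement in Theorem 2 comes from the temporal entanglement that such a receiver discards.

We do not claim that the constant in Eq. (6) is optimal outside the separable class. The square-root dependence, however, holds without that restriction.

**Theorem 4.** *Every protocol, separable or not, satisfies $P(3F-2)\le\sqrt{V_A}$ for any state of the resource pair. If the resource has the form of Eq. (2) and $R$ is a qubit, then also $P(3F-2)\le\sqrt{2V_AV_B}$.*

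Our gain is therefore within a factor of 2 of the unrestricted optimum for a cascade with a decoding receiver, and within $2\sqrt2$ for a Bell pair.

The temporal noise on the input is arbitrary in Theorems 1, 3 and 4. Pure dephasing of the *resource* cascade, however, does not factorize as in Eq. (2), so Table 1 does not apply directly to a dephased dot. The fixed interferometer can still be evaluated. Suppose that the exciton level dephases at rate $\gamma$ and that the BSM acts on two XX photons. Let $V$ be their visibility and $V_0$ its value at $\gamma=0$. In Methods we obtain

$$F=\frac{2+V^{3/2}/V_0}{3}\qquad\text{at } P=\tfrac12. \tag{7}$$

This exceeds Eq. (1) whenever $V>V_0^2$. For $V=0.55$ and $V_0=0.65$ it gives 0.876 instead of 0.850. We have not determined the optimum for this noise model.

In summary, the HOM visibility does not set the limit of linear-optical teleportation. Within the separable class, the limit is fixed by the two purities and the total accessible entanglement of the pair. For cascade-limited dots, this removes the first-order distinguishability error at no cost in ideal efficiency. An implementation requires characterized temporal modes and low-loss mode sorting, and the adaptive scheme also needs delay lines and fast switches. Losses in these components are not included here.

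## METHODS

### Detection events and their gain

Maximally entangle the input polarization with a reference qubit $Q$, in the state $|\phi^+\rangle$. Let $F_e$ be the fidelity of the accepted output with $|\phi^+\rangle$. Averaging over inputs gives $F=(2F_e+1)/3$ [17], also for post-selected maps with our definition of $F$. Hence $G=P(2F_e-1)$.

An event leaves an unnormalized state $\tau$ on $QR$. Bob applies a completely positive, trace-non-increasing map $\Lambda$, which is zero for rejected events. The event contributes

$$\mathcal G(\tau)=\operatorname{tr}\big[(2|\phi^+\rangle\langle\phi^+|-1)(\mathrm{id}\otimes\Lambda)(\tau)\big]$$

to $G$. This is linear in $\tau$ and non-positive for separable $\tau$.

For a pure state $s_1|e_1\rangle|r_1\rangle+s_2|e_2\rangle|r_2\rangle$ in Schmidt form, each Kraus operator $O$ of $\Lambda$ contributes at most

$$(s_1\|Or_1\|+s_2\|Or_2\|)^2-s_1^2\|Or_1\|^2-s_2^2\|Or_2\|^2=2s_1s_2\|Or_1\|\|Or_2\|.$$

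Summing over $O$ with the Cauchy–Schwarz inequality gives

$$\mathcal G\le2s_1s_2. \tag{8}$$

Equality holds if Bob maps $|r_1\rangle,|r_2\rangle$ to the complex conjugates of $|e_1\rangle,|e_2\rangle$.

Now purify $\rho$ and $\sigma$ with environments $E_A$ and $E_B$. Write $|\Xi_A\rangle$ and $|\Xi_B\rangle$ for the resulting states of Alice's two photons with $QE_A$ and $RE_B$. A detection mode has components $z=(z_A,z_B)$ on the two inputs. Define

$$x=\langle z_A|\Xi_A\rangle,\qquad y=\langle z_B|\Xi_B\rangle.$$

As in the standard two-photon analysis [18], clicks in two different modes $z,z'$ leave the state

$$M=x\otimes y'+x'\otimes y. \tag{9}$$

Two photons in the same mode leave a product state, with $\mathcal G\le0$.

For upper bounds, we may let Alice count all lost and unused modes, since she can ignore the results. We may also fix any random choices and order the counters within each round. As long as nothing has clicked, she measures a fixed complete sequence of modes $z_k$. After a first click in $z_k$, she measures modes $z_{kl}$ that span the unmeasured space. Therefore

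$$\sum_l|x_{kl}\rangle\langle x_{kl}|=\sum_{k'>k}|x_{k'}\rangle\langle x_{k'}|,\qquad \sum_k|x_k\rangle\langle x_k|=\xi_A,$$

where $\xi_A$ is the reduced state of $QE_A$.

Let $\Omega$ be a bounded Hermitian operator on two copies of $QE_A$ that commutes with their exchange. Write $\Omega(x,x')=\langle x\otimes x'|\Omega|x\otimes x'\rangle$. Then

$$\sum_{k,l}\Omega(x_k,x_{kl})=\sum_{k<k'}\Omega(x_k,x_{k'})=\frac12\Big[\operatorname{tr}\big(\Omega\,\xi_A^{\otimes2}\big)-\sum_k\Omega(x_k,x_k)\Big]. \tag{10}$$

The same identity holds for $y$, with the reduced state $\xi_B$ of $RE_B$.

### Upper bounds

*Proof of Eq. (6).* For the first click, separability gives $x=p\otimes a$ and $y=q\otimes b$. Here $p$ and $q$ are unit vectors of $Q$ and $R$, and $a,b$ are vectors of the environments. If $a$ or $b$ vanishes, $M$ is a product state and $\mathcal G\le0$. Otherwise, let $\hat a,\hat b$ be their normalizations.

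Split each environment into that direction and its orthogonal complement, and trace it out. Equation (9) has four components:

- The $(\hat a,\hat b^\perp)$ component has $Q$ in the state $p$, so it is separable.
- The $(\hat a^\perp,\hat b)$ component has $R$ in the state $q$, so it is separable.
- The $(\hat a^\perp,\hat b^\perp)$ component vanishes.
- The $(\hat a,\hat b)$ component is the pure state $\|a\|\,p\otimes\langle\hat b|y'\rangle+\|b\|\,\langle\hat a|x'\rangle\otimes q$.

The Schmidt coefficients of the last state have product $\zeta_A\zeta_B$, where

$$\zeta_A=\big\|(1-|p\rangle\langle p|)\langle a|x'\rangle\big\|,\qquad \zeta_B=\big\|(1-|q\rangle\langle q|)\langle b|y'\rangle\big\|.$$

Equation (8) gives $\mathcal G\le2\zeta_A\zeta_B$.

Let $\mathsf W$ denote the swap of two copies of a subsystem. As in two-copy formulas for concurrence [15], define

$$\Omega_A=(1-\mathsf W_Q)\mathsf W_{E_A},\qquad\Omega_B=(1-\mathsf W_R)\mathsf W_{E_B}.$$

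Then $\Omega_A(x,x')=\|\langle a|x'\rangle\|^2-|\langle x|x'\rangle|^2=\zeta_A^2$, and likewise $\Omega_B(y,y')=\zeta_B^2$. Both forms vanish when their arguments are the same product vector. Since $\xi_A$ and $\xi_B$ are product states, Eq. (10) yields

$$\sum\zeta_A^2=\tfrac12\big(1-\tfrac12\big)V_A=\frac{V_A}4,\qquad \sum\zeta_B^2=\tfrac12\Big(1-\sum_m\kappa_m^2\Big)V_B=\frac{C^2V_B}4.$$

The Cauchy–Schwarz inequality now gives $G\le2\sum\zeta_A\zeta_B\le\frac C2\sqrt{V_AV_B}$. ∎

*Proof of Theorem 4.* Let $E_B$ purify the whole resource. Tracing the environments out of Eq. (9) gives a separable state plus $X\otimes Y$ and its adjoint, where

$$X=\operatorname{tr}_{E_A}|x\rangle\langle x'|,\qquad Y=\operatorname{tr}_{E_B}|y'\rangle\langle y|.$$

For $Z=\Lambda(Y)$,

$$\operatorname{tr}\big[(2|\phi^+\rangle\langle\phi^+|-1)X\otimes Z\big]=\operatorname{tr}\big[(X^T-\operatorname{tr}X)Z\big].$$

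A $2\times2$ matrix satisfies $\|X^T-\operatorname{tr}X\|_2=\|X\|_2$, and $\Lambda$ contracts the trace norm. Hence $\mathcal G\le2\|X\|_2\|Y\|_1$.

We have $\|X\|_2^2=\mathsf W_{E_A}(x,x')$ and $\|Y\|_1\le\|y\|\|y'\|$. Equation (10) gives $\sum\|X\|_2^2\le V_A/2$ and $\sum\|Y\|_1^2\le1/2$, so $G\le\sqrt{V_A}$.

If $R$ is a qubit and Eq. (2) holds, use instead $\|Y\|_1^2\le2\|Y\|_2^2$ and $\sum\|Y\|_2^2\le V_B/2$. This gives $G\le\sqrt{2V_AV_B}$. ∎

### Conjugate-mode protocol

*Proof of Theorem 1.* In this subsection, $m$ labels any orthonormal temporal basis of Alice's resource photon. Write

$$\Psi_{\rm H}=\sum_m\sqrt{\eta_m}\,|m\rangle|\varphi_m\rangle,\qquad\Psi_{\rm V}=\sum_m\sqrt{\eta'_m}\,|m\rangle|\varphi'_m\rangle,$$

with normalized $\varphi_m,\varphi'_m$. Let $\rho$ and $\sigma$ have ranks $d_A$ and $d_B$, and let $f_\alpha$ and $f'_\beta$ be the discrete Fourier transforms of their eigenbases. Set $\pi_i=\lambda_i^2/V_A$ and $\nu_j=\mu_j^2/V_B$.

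A *station* is a balanced beam splitter followed by two counters. The light is distributed as follows:

- Station $(\mathrm H,i,m,j)$ receives the fraction $\eta_m\nu_j$ of the input mode $|\mathrm H,i\rangle$ and the fraction $\pi_i$ of the resource mode $|\mathrm H,m,j\rangle$.
- Station $(\mathrm V,\alpha,m',\beta)$ receives the fraction $\eta'_{m'}/d_B$ of $|\mathrm V,f_\alpha\rangle$ and the fraction $1/d_A$ of $|\mathrm V,m',f'_\beta\rangle$.

The fractions of each mode sum to one. Alice accepts one H click together with one V click, which has probability $1/2$. By Eq. (9), such an event leaves

$$M=\frac{\sqrt{\eta_m\eta'_{m'}}}4\Big[\pm\sqrt{\tfrac{\lambda_i\nu_j}{d_A}}\,|\mathrm H\rangle|\mathrm V,\varphi'_{m'}\rangle|i\rangle|b_\beta\rangle\pm\sqrt{\tfrac{\pi_i\mu_j}{d_B}}\,|\mathrm V\rangle|\mathrm H,\varphi_m\rangle|a_\alpha\rangle|j\rangle\Big].$$

The environment vectors are $|a_\alpha\rangle=\sum_i\sqrt{\lambda_i}\langle f_\alpha|i\rangle|i\rangle$ and the analogous $|b_\beta\rangle$. They satisfy $|\langle i|a_\alpha\rangle|^2=\lambda_i/d_A$ and $|\langle j|b_\beta\rangle|^2=\mu_j/d_B$.

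Bob maps his two orthogonal states to $|\mathrm H\rangle$ and $e^{i\theta}|\mathrm V\rangle$. He chooses $\theta$ to make the overlap of the two environment terms positive. The gain is twice that overlap:

$$\mathcal G=\frac{\eta_m\eta'_{m'}}{8d_Ad_B}\,\lambda_i\sqrt{\pi_i}\,\mu_j\sqrt{\nu_j}. \tag{11}$$

Summing over the four sign choices and all indices gives $G=\frac12\sqrt{V_AV_B}$, which is Eq. (4). For infinite rank, apply the construction to the leading eigenmodes and let their number grow. ∎

### Adaptive protocol

*Attainability in Theorem 3.* Put $D=C^2/2=\sum_{m\ne m'}\kappa_m\kappa_{m'}$, and assume $D>0$, since the case $D=0$ is trivial.

A *schedule* consists of continuous non-increasing weights $\ell_i(t)$ and $u_m(t)$ on $[0,1]$. They start at $\lambda_i$ and $\kappa_m$, are positive for $t<1$, vanish at $t=1$, and obey

$$\sum_i\ell_i^2=(1-t)V_A,\qquad\sum_{m\ne m'}u_mu_{m'}=(1-t)D. \tag{12}$$

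The choice $\ell_i=\lambda_i\sqrt{1-t}$, $u_m=\kappa_m\sqrt{1-t}$ always works.

Alice uses $N$ rounds. After round $r$, at $t=r/N$, the untapped intensity fractions of $|s,i\rangle$ and $|m,j\rangle$ are $\ell_i/\lambda_i$ and $u_m/\kappa_m$. In a round $r<N$, let $\Delta\ell_i,\Delta u_m$ be the decrements and $\ell_i,u_m$ the final values. Define

$$U_m=\sum_{m'\ne m}u_{m'},\qquad A_r=\sum_i\ell_i\Delta\ell_i,\qquad B_r=\sum_mU_m\Delta u_m,$$

$$\pi_i=\frac{\ell_i\Delta\ell_i}{A_r},\qquad\omega_m=\frac{U_m\Delta u_m}{B_r},\qquad\nu_j=\frac{\mu_j^2}{V_B}.$$

The protocol has three steps.

1. Station $(s,i,m,j)$ receives the fraction $\omega_m\nu_j$ of the light tapped from $|s,i\rangle$ and the fraction $\pi_i/2$ of that tapped from $|m,j\rangle$. These detection modes are products, so the protocol is separable. If nothing clicks, Alice proceeds to the next round. In round $N$ she counts each remaining mode separately.
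2. After a single click, she divides what remains of $|\bar s,i\rangle$ among the $m'\ne m$, in fractions $u_{m'}/U_m$. Each part meets the remainder of $|m',j\rangle$ at a new station. All other modes are counted separately.
3. She accepts if the second click occurs at one of the new stations.

By Eq. (9), an accepted event leaves

$$M=\frac12\sqrt{\frac{u_{m'}}{U_m}}\Big[\pm\sqrt{w_1}\,|s\rangle|m'\rangle\pm\sqrt{w_2}\,|\bar s\rangle|m\rangle\Big]|i\rangle|j\rangle,$$

$$w_1=\tfrac12\Delta\ell_i\,\omega_m\nu_j\mu_jU_m,\qquad w_2=\tfrac14\Delta u_m\,\pi_i\mu_j\ell_i.$$

Bob maps $|m'\rangle$ to $|s\rangle$ and $|m\rangle$ to $|\bar s\rangle$, and corrects the sign. Summed over signs and $m'$, the probability is $w_1+w_2$ and the gain is

$$2\sqrt{w_1w_2}=\pi_i\omega_m\nu_j\sqrt{A_rB_rV_B/2}.$$

The whole round thus contributes $\sqrt{2A_rB_rV_B}$. Equation (12) implies

$$2A_r=\frac{V_A}N-\sum_i\Delta\ell_i^2,\qquad2B_r=\frac DN-\sum_{m\ne m'}\Delta u_m\Delta u_{m'}.$$

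Let $\epsilon_N$ be the largest value of $\sum_i\Delta\ell_i$ or $\sum_m\Delta u_m$ in any round. By uniform continuity, $\epsilon_N\to0$. The geometric mean of $2A_r/V_A$ and $2B_r/D$ is at least their minimum. Summing over $r<N$ therefore gives

$$G\ge\frac C2\sqrt{V_AV_B}\Big[1-\frac1N-\epsilon_N\Big(\frac1{V_A}+\frac1D\Big)\Big]. \tag{13}$$

The acceptance probability is

$$P_N=\sum_{r<N}\Big[\sum_i\Delta\ell_i\sum_m\omega_mU_m\sum_j\nu_j\mu_j+\frac12\sum_m\Delta u_m\sum_i\pi_i\ell_i\Big]. \tag{14}$$

Any $P\in[P_N,1]$ can be reached with the same limiting gain. Both photons are tapped in the same round with probability at most $\epsilon_N$, so such events cost at most $\epsilon_N$ in gain. In every other rejected event, the separately counted click identifies which photon it came from. The record then reveals the input polarization in the H/V basis. Bob can prepare that polarization, with gain exactly zero. Accepting a suitable fraction of the rejected events gives the desired $P$. ∎

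### Efficiency for the cascade

*Proof of Theorem 2.* The upper bound is Eq. (6) with $V_A=V$, $V_B=1$ and $C=\sqrt{2-V}$. It remains to find a schedule with $P_N\le1/2$. We tap the strongest modes first.

For $0<h\le\lambda_{\max}$, define

$$L(h)=\sum_i\min(\lambda_i,h),\qquad T(h)=\sum_i\min(\lambda_i,h)^2,\qquad n(h)=\#\{i:\lambda_i>h\}.$$

Almost everywhere, $L'=n$ and $T'=2hn$. Set $\ell_i=\min(\lambda_i,h)$. Give each of the two resource modes associated with $\lambda_i$ the weight $u_m=\frac12\min(\lambda_i,g)$. Equation (12) becomes

$$\frac{T(h)}V=\frac{L(g)^2-T(g)/2}{1-V/2}=1-t. \tag{15}$$

Both expressions increase continuously and strictly from 0 to 1. They define $h(t)$ and $g(t)$, and hence $g$ as a function of $h$.

We first show that $g\le h$. Since $T\le hL$,

$$(T/L^2)'=2n(hL-T)/L^3\ge0.$$

At $h=\lambda_{\max}$ this ratio equals $V$, so $T\le VL^2$ throughout. Equivalently, the middle expression in Eq. (15), evaluated at $g=h$, is at least $T(h)/V$. Thus $g\le h$.

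Every mode tapped in a given round ends that round with $\ell_i=h$ or $U_m=L(g)-g/2$. Both quantities increase with the levels $h$ and $g$. Equation (14) is therefore a lower Riemann–Stieltjes sum for

$$P_0=\int\Big[L(g)-\frac g2\Big]dL(h)+\frac12\int h\,dL(g).$$

Put $\delta(h)=L(h)-L(g)$. Because $n$ is non-increasing, $\delta\ge n(h)(h-g)\ge0$. We have $\int L(h)\,dL(h)=1/2$. Integration by parts gives $\int h\,dL(g)=\int(hn+\delta)\,dh$. Consequently,

$$P_0=\frac12+\int_0^{\lambda_{\max}}\Big[-n\delta+\frac{n(h-g)}2+\frac\delta2\Big]dh\le\frac12+\int_0^{\lambda_{\max}}(1-n)\,\delta\,dh\le\frac12,$$

since $n\ge1$ below $\lambda_{\max}$. Hence $P_N\le1/2$ for every $N$. Equation (13), with the extension to larger $P$ above, proves Eq. (5). ∎

### Dephased resource

Let the exciton level acquire a Gaussian white-noise phase, common to both polarizations. Its mean phase factor over an interval of length $t$ is $e^{-\gamma t}$.

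Tracing out the X photon gives the XX photon the normalized coherence $e^{-(\Gamma_X/2+\gamma)\Delta}$ between emission times separated by $\Delta$. For two independent emission times, $\Delta$ is exponentially distributed with rate $\Gamma_{XX}$. Averaging the squared coherence gives

$$V=\frac{\Gamma_{XX}}{\Gamma_{XX}+\Gamma_X+2\gamma}.$$

Use the conjugate-mode protocol with trivial $\sigma$, and take $m,m'$ to be XX detection times in the limit of fine resolution. Bob aligns the two components of his X photon with a relative delay $\Delta$ and a fixed relative frequency shift $S$.

Polarization correlations remain perfect, so noise only multiplies Eq. (11) by the residual coherence. For an exciton dwell time $t$, the two alternatives sample noise intervals whose symmetric difference has length $2\min(\Delta,t)$. The dwell time is independent of $\Delta$ and exponential with rate $\Gamma_X$. The minimum is thus exponential with rate $\Gamma_{XX}+\Gamma_X$, and

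$$\big\langle e^{-2\gamma\min(\Delta,t)}\big\rangle=\frac{\Gamma_{XX}+\Gamma_X}{\Gamma_{XX}+\Gamma_X+2\gamma}=\frac V{V_0}.$$

An independent input photon of purity $V$ then gives $G=\frac12\sqrt V\,(V/V_0)$, which is Eq. (7). ∎

## REFERENCES

1. C. Simon and J.-P. Poizat, *Phys. Rev. Lett.* **94**, 030502 (2005).
2. E. Schöll et al., *Phys. Rev. Lett.* **125**, 233605 (2020).
3. F. Basso Basset et al., Quantum teleportation with imperfect quantum dots, *npj Quantum Inf.* **7**, 7 (2021); arXiv:2006.02733.
4. T. S. Humble and W. P. Grice, *Phys. Rev. A* **77**, 022312 (2008).
5. B. Baghdasaryan, I. Chaturvedi and F. Steinlechner, arXiv:2612.48520.
6. R. Joos et al., arXiv:2611.19954.
7. R. Behrends et al., arXiv:2602.06140.
8. J. Krzyżanowski et al., arXiv:2601.12129.
9. R. Joos et al., arXiv:2609.24858.
10. S. Merkouche, V. Thiel, A. O. C. Davis and B. J. Smith, arXiv:2102.03485.
11. T.-M. Zhao et al., *Phys. Rev. Lett.* **112**, 103602 (2014).
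12. P. G. Kwiat and H. Weinfurter, *Phys. Rev. A* **58**, R2623 (1998).
13. H. Cable and J. P. Dowling, *Phys. Rev. Lett.* **99**, 163604 (2007).
14. S. Bartolucci et al., arXiv:2106.13825.
15. P. Rungta, V. Bužek, C. M. Caves, M. Hillery and G. J. Milburn, *Phys. Rev. A* **64**, 042315 (2001); F. Mintert, M. Kuś and A. Buchleitner, *Phys. Rev. Lett.* **95**, 260502 (2005).
16. B. Brecht, D. V. Reddy, C. Silberhorn and M. G. Raymer, *Phys. Rev. X* **5**, 041017 (2015).
17. M. Horodecki, P. Horodecki and R. Horodecki, *Phys. Rev. A* **60**, 1888 (1999).
18. J. Calsamiglia and N. Lütkenhaus, *Appl. Phys. B* **72**, 67 (2001).
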